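# An elementary proof of the Casazza–Nielsen duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza and Nielsen proved that a Banach space $X$ has finite cotype and $X^*$ has the Gaussian average property if and only if $X$ is $K$-convex and the norms $\ell$ and $\gamma_\infty$ are equivalent on $\ell_2\otimes X$. They deduced a characterization of the Gordon–Lewis property $GL_2$. We give self-contained proofs of both theorems. Two short arguments with independent copies replace Maurey's theorem on operators from $L_\infty$ and the Maurey–Pisier theorem. The theorems of Dvoretzky, Grothendieck, Kahane and Pietsch are not needed, and all constants are explicit.

## 1. The theorems and what is new

Let $(g_i)$ be independent standard Gaussian variables and $(\varepsilon_i)$ independent random signs. For a random vector $f$, write $\|f\|_q=(\mathbb E\|f\|^q)^{1/q}$. Spaces are real; Section 5 gives the changes for complex scalars.

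For a finite rank operator $T:\ell_2\to X$, put $\ell(T)=\|\sum g_iTe_i\|_2$. The norm $\gamma_p$ of an operator is the infimum of $\|A\|\|B\|$ over its factorizations $BA$ through an $L_p$-space. The 1-summing norm of an operator $U$ defined on $X$ is
$$\pi_1(U)=\sup\Big\{\sum_{k\le N}\|UBe_k\| : N\ge1,\ \|B:\ell_\infty^N\to X\|\le1\Big\}.$$

Each of the following properties of $X$ asks for a constant $K$ such that the stated inequality holds.

- *Gaussian average property (GAP):* $\ell(T)\le K\pi_1(T^*)$ for all finite rank $T:\ell_2\to X$.
- *$GL_2$:* $\gamma_1(U)\le K\pi_1(U)$ for all finite rank $U:X\to\ell_2$.
- *Cotype $q$, where $2\le q<\infty$:* $(\sum\|x_i\|^q)^{1/q}\le K\|\sum\varepsilon_ix_i\|_2$ for all finite families in $X$.
- *$K$-convexity:* $\|\sum_{i\le n}g_i\,\mathbb E(g_if)\|_2\le K\|f\|_2$ for all $n$ and all $f\in L_2(X)$.

We prove the duality theorem of Casazza and Nielsen and its principal consequence [CN, Theorems 1.7 and 1.9].

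**Theorem A.** *For every Banach space $X$ the following are equivalent.*

*(i) $X$ is $K$-convex, and there is $K$ with $K^{-1}\gamma_\infty(T)\le\ell(T)\le K\gamma_\infty(T)$ for all finite rank $T:\ell_2\to X$.*

*(ii) $X^*$ has GAP and $X$ has finite cotype.*

**Theorem B.** *For every Banach space $X$ the following are equivalent.*

*(i) $X$ has $GL_2$, and both $X$ and $X^*$ have finite cotype.*

*(ii) Both $X$ and $X^*$ have GAP.*

*In this case $X$ is $K$-convex.*

### Previous proofs

The simplest proof I know of is the original one. It is a trace duality computation resting on two substantial steps.

1. **Using finite cotype.** The estimate $\ell\lesssim\gamma_\infty$ [CN, Proposition 1.6] comes from Maurey's theorem that every operator from $L_\infty$ into a space of cotype $q$ is $p$-summing for $p>q$. It also needs a comparison of $\ell$ with $\pi_p$. One can instead use Pisier's factorization through $L_{q,1}$ [P], or the set-function approach of Kalton and Montgomery-Smith [KM]. Both first construct a measure that controls the operator.

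2. **Obtaining finite cotype.** In Theorem B this uses the Maurey–Pisier theorem [MP] that a space without finite cotype contains the spaces $\ell_\infty^n$ uniformly. These are then excluded using the theorems of Grothendieck and Dvoretzky [CN, Proposition 1.2 and Theorem 1.3]. In Theorem A the step is left to the reader, and its usual justification is again Maurey–Pisier.

Earlier, Junge [J, Section 1] derived $K$-convexity from condition (i) of Theorem B, using Maurey's theorem and Pietsch factorization. Later work such as [CN2, CMS] quotes the finite cotype of GAP spaces from [CN]. The recent preprint [O] derives $K$-convexity from finite cotype of $X$ and $X^*$. It assumes the approximation property, so it does not cover the theorems above.

### What is new

The contribution is a direct proof of each of the two steps.

- **Step 1** is Lemma 2 and Proposition 3. We take independent copies of a sparse random vector, erase their overlaps, and apply the definition of cotype once. There is no control measure and no $p$-summing norm with $p>1$.
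- **Step 2** is Proposition 4. We apply the Gaussian–Rademacher comparison to itself $k$ times and use Markov's inequality. No subspace is constructed.

Thus the large theorems are bypassed altogether. The only tools are elementary probability and the Hahn–Banach, Alaoglu and Goldstine theorems. The proof also shows that GAP with constant $K$ implies cotype $24K^2$ with constant $4$, and the order $K^2$ is optimal.

The qualitative statements of Propositions 3 and 4 are classical. I have not found the present proofs in the literature, but they have relatives. Slicing into levels and using disjoint copies appears, for independent coefficients, in [LT, Proposition 9.14]. Here the coefficients are arbitrarily dependent, and erasing overlaps is what handles this. Iterating a fixed gain to obtain a power law is in the spirit of the submultiplicativity arguments of [MP]. Section 4 is a streamlined form of the duality argument of [CN].

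## 2. Notation

A tuple $x=(x_1,\dots,x_n)$ in a Banach space defines an operator $T_x$ on $\ell_2^n$ by $T_xe_i=x_i$. Put
$$\ell(x)=\Big\|\sum g_ix_i\Big\|_2,\qquad r(x)=\Big\|\sum\varepsilon_ix_i\Big\|_2,\qquad \gamma(x)=\gamma_\infty(T_x),\qquad \sigma(x)=\pi_1(T_x^*).$$
The symbol $\lesssim$ hides constants independent of $n$ and $x$.

It suffices to work with tuples. Indeed, on a rank one operator $T=u\otimes v$, each of $\ell(T)$, $\gamma_\infty(T)$ and $\pi_1(T^*)$ equals $\|u\|\|v\|$. Hence a finite rank $T$ is the limit of its truncations to $\ell_2^n$ in all three norms. In particular, GAP means $\ell\lesssim\sigma$.

For $x\in X^n$ and $\xi\in(X^*)^n$, put $\langle x,\xi\rangle=\sum\xi_i(x_i)$. We use the following textbook facts on trace duality (see [DJT]), as does [CN]. For completeness they are proved in the Appendix.

**Lemma 1.** *Let $x$ range over $X^n$ and $\xi$ over $(X^*)^n$.*

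*(a) In computing $\gamma$, it suffices to factor through the spaces $\ell_\infty^N$.*

*(b) The operator $U:X\to\ell_2^n$, $Uv=(\xi_i(v))_i$, satisfies $\gamma_1(U)=\gamma(\xi)$ and $\pi_1(U)=\sigma(\xi)$.*

*(c) $\gamma(x)=\sup_{\sigma(\xi)\le1}\langle x,\xi\rangle$ and $\gamma(\xi)=\sup_{\sigma(x)\le1}\langle x,\xi\rangle$.*

## 3. The two steps

### Using finite cotype

**Lemma 2.** *Let $X$ have cotype $q$ with constant $C$, and let $B:\ell_\infty^N\to X$ be a contraction. Let $0<p\le1$, and let $Z$ be a random vector in $[-1,1]^N$ with $\mathbb P(Z_k\ne0)\le p$ for every $k$. Then*
$$\|BZ\|_q\le4Cp^{1/q}.$$

The coordinates of $Z$ need not be independent.

*Proof.* Put $m=\lfloor1/p\rfloor$, so that $p\le1/m\le2p$. Take independent copies $Z^1,\dots,Z^m$ of $Z$. Obtain $W^j$ from $Z^j$ by setting to zero every coordinate at which some other copy is nonzero.

The $W^j$ have disjoint supports, so $\|\sum_j\pm W^j\|_{\ell_\infty^N}\le1$ for all signs. By independence, $\mathbb E(W^j\mid Z^j)=\Delta Z^j$, where $\Delta$ is the diagonal matrix with entries
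$$\mathbb P(Z_k=0)^{m-1}\ge(1-1/m)^{m-1}\ge1/e.$$
(If $m=1$, then $\Delta$ is the identity.) Thus $\|B\Delta^{-1}\|\le e$. Jensen's inequality, followed by the cotype inequality at each sample point, gives
$$m\,\mathbb E\|BZ\|^q\le\mathbb E\sum_{j=1}^m\|B\Delta^{-1}W^j\|^q\le(eC)^q .$$
Hence $\|BZ\|_q\le eC(2p)^{1/q}\le4Cp^{1/q}$. ∎

**Proposition 3.** *If $X$ has cotype $q$ with constant $C$, then $\ell(x)\le8C\sqrt q\,\gamma(x)$ for all tuples $x$ in $X$.*

*Proof.* By Lemma 1(a), it suffices to bound $\ell(x)$ when $T_x=BA$ with contractions $A:\ell_2^n\to\ell_\infty^N$ and $B:\ell_\infty^N\to X$. Each coordinate of $G=A(g_1,\dots,g_n)$ is a centered Gaussian variable of variance at most $1$. Cut $G$ into layers of height one:
$$G=\sum_{j\ge0}G^{(j)},\qquad G^{(j)}_k=\operatorname{sign}(G_k)\min\{1,(|G_k|-j)_+\}.$$
Then $\mathbb P(G^{(j)}_k\ne0)=\mathbb P(|G_k|>j)\le e^{-j^2/2}$. Applying Lemma 2 to each layer gives
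$$\ell(x)\le\|BG\|_q\le4C\sum_{j\ge0}e^{-j^2/(2q)}\le4C\big(1+\sqrt{\pi q/2}\big)\le8C\sqrt q.\qquad∎$$

### Obtaining finite cotype

**Proposition 4.** *Let $D\ge1$. If $\ell(x)\le D\,r(x)$ for all tuples $x$ in $X$, then $X$ has cotype $8D^2$ with constant $4$.*

*Proof.* By symmetry of the $g_i$, the hypothesis says that
$$\mathbb E\,r(g_1x_1,\dots,g_nx_n)^2\le D^2r(x)^2 .$$
Normalize $r(x)=1$, and apply this inequality $k$ times, each time with new Gaussian variables. Since $r(y)\ge\max_i\|y_i\|$ for every tuple $y$, we obtain
$$\mathbb E\max_i\|\eta_ix_i\|^2\le D^{2k},\tag{1}$$
where the $\eta_i$ are independent and each is a product of $k$ independent standard Gaussian variables.

Put $\delta=\mathbb P(|g_1|>2D)$, and let $N_k$ be the number of indices $i$ with $\|x_i\|>2^{1-k}$. For such an index, $\|\eta_ix_i\|>2D^k$ whenever all $k$ factors of $\eta_i$ exceed $2D$ in modulus. That event has probability $\delta^k$. By (1), Markov's inequality and independence,
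$$\tfrac34\le\mathbb P\big(\max_i\|\eta_ix_i\|\le2D^k\big)\le(1-\delta^k)^{N_k}\le e^{-\delta^kN_k}.$$
Hence $N_k\le\delta^{-k}$.

Each nonzero $x_i$ satisfies $2^{1-k}<\|x_i\|\le2^{2-k}$ for some $k\ge1$. So whenever $2^q\delta\ge2$,
$$\sum_i\|x_i\|^q\le\sum_{k\ge1}N_k\,2^{(2-k)q}\le4^q\sum_{k\ge1}(2^q\delta)^{-k}\le4^q .$$
This proves finite cotype. Integrating the Gaussian density over $[2D,2D+1]$ gives $\delta\ge\sqrt{2/\pi}\,e^{-9D^2/2}$, so $q=8D^2$ is admissible. ∎

**Corollary 5.** *If $X$ has GAP with constant $K\ge1$, then $X$ has cotype $24K^2$ with constant $4$.*

*Proof.* For a scalar sum $s=\sum a_i\varepsilon_i$, we have $\mathbb E|s|^4\le3(\mathbb E|s|^2)^2$. Hölder's inequality then gives Khintchine's bound $(\sum|a_i|^2)^{1/2}\le\sqrt3\,\mathbb E|s|$. Hence, for every contraction $B:\ell_\infty^N\to X^*$,
$$\sum_k\|T_x^*Be_k\|\le\sqrt3\,\mathbb E\sum_k\Big|(Be_k)\Big(\sum_i\varepsilon_ix_i\Big)\Big|\le\sqrt3\,r(x).$$
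Thus $\ell\le K\sigma\le\sqrt3K\,r$, and Proposition 4 applies. ∎

## 4. Proofs of the theorems

For $f\in L_2(X)$ and $n\ge1$, put $\hat f=(\mathbb E(g_if))_{i\le n}$. Then $K$-convexity means $\ell(\hat f)\lesssim\|f\|_2$. GAP of the dual has the same form:
$$X^*\text{ has GAP with constant }K\iff\gamma(\hat f)\le K\|f\|_2\ \text{ for all }n\text{ and }f.\tag{2}$$
Indeed, both sides say that
$$\langle\hat f,\xi\rangle=\mathbb E\Big\langle f,\sum g_i\xi_i\Big\rangle\le K\|f\|_2\,\sigma(\xi)\qquad\text{for all }f\text{ and }\xi .$$
The supremum of this pairing over $\|f\|_2\le1$ is $\ell(\xi)$, because $L_2(X)$ norms $L_2(X^*)$, as one checks on simple functions. Its supremum over $\sigma(\xi)\le1$ is $\gamma(\hat f)$, by Lemma 1(c).

**Proof of Theorem A.** Assume (ii). Proposition 3 and (2) give
$$\ell(\hat f)\lesssim\gamma(\hat f)\lesssim\|f\|_2,$$
so $X$ is $K$-convex. For $f=\sum g_ix_i$, the same line reads $\ell(x)\lesssim\gamma(x)\lesssim\ell(x)$. This proves (i).

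Assume (i). Then
$$\gamma(\hat f)\lesssim\ell(\hat f)\lesssim\|f\|_2,$$
so $X^*$ has GAP by (2). For $f=\sum\operatorname{sign}(g_i)x_i$, we have $\hat f=\sqrt{2/\pi}\,x$ and $\|f\|_2=r(x)$. Thus $\ell\lesssim r$, and $X$ has finite cotype by Proposition 4. ∎

**Proof of Theorem B.** By Lemma 1(b), $X$ has $GL_2$ exactly when $\gamma\lesssim\sigma$ on tuples in $X^*$. By Lemma 1(c), this is equivalent to $\langle x,\xi\rangle\lesssim\sigma(x)\sigma(\xi)$, and hence to $\gamma\lesssim\sigma$ on tuples in $X$.

Assume (i). Proposition 3 gives $\ell\lesssim\gamma\lesssim\sigma$ in both $X$ and $X^*$, which is (ii).

Assume (ii). Both spaces have finite cotype by Corollary 5. By Theorem A, $X$ is $K$-convex and $\gamma\lesssim\ell$ in $X$. Since $X$ has GAP, we get $\gamma\lesssim\ell\lesssim\sigma$ in $X$. So $X$ has $GL_2$. ∎

## 5. Remarks

**Further conclusions.** The chain $\ell\lesssim\gamma\lesssim\sigma$ in $X$ uses only the cotype of $X$. So every space of finite cotype with $GL_2$ has GAP, as in [CN, Theorem 1.3]. Also, Lemma 1(c) is symmetric, so the proof of Theorem A applies verbatim with $X$ and $X^*$ interchanged.

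**Constants.** Suppose $X$ has cotype $q$ with constant $C$, and $X^*$ has GAP with constant $K$. The proof gives $K^{-1}\gamma\le\ell\le8C\sqrt q\,\gamma$, and a $K$-convexity constant of at most $8CK\sqrt q$.

The order $K^2$ in Corollary 5 is optimal. For a tuple $x$ in $\ell_q$, where $q\ge2$,
$$\ell(x)\le\|g_1\|_q\Big(\sum_k\|T_x^*e_k\|^q\Big)^{1/q}\le\sqrt q\,\sigma(x).$$
For the last inequality, test $\pi_1(T_x^*)$ on the vectors $b_ke_k$ with $\|b\|_{q'}\le1$. So $\ell_q$ has GAP with constant $\sqrt q$, and it has no cotype smaller than $q$.

**The definition of $K$-convexity.** We used the Gaussian form, which is the one used in the proof in [CN]. It is well known to agree with the Rademacher form. To pass from Gaussians to signs, take $f$ depending only on the signs of the $g_i$ and condition on those signs, which loses a factor $\pi/2$. For the converse, apply the Rademacher inequality to bounded continuous functions of the sums $m^{-1/2}\sum_{j\le m}\varepsilon_{ij}$ and use the central limit theorem.

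**Complex scalars.** Take real parts of the pairings. In Proposition 3, treat $\operatorname{Re}G$ and $\operatorname{Im}G$ separately, which doubles the constant. In part (b) of the Appendix, replace $\{\pm1\}$ by the $m$-th roots of unity and let $m\to\infty$.

## Appendix. Proof of Lemma 1

**(a)** Fix $0<\theta<1$. Choose unit vectors $a_1,\dots,a_N\in\ell_2^n$ whose convex hull contains the ball of radius $\theta$. Let $A_\theta:\ell_2^n\to\ell_\infty^N$ be the contraction with rows $a_k$. Let $S_\theta$ be the set of tuples $x$ with $T_x=BA_\theta$ for some contraction $B$. We claim that
$$\theta\{\gamma<1\}\subset S_\theta\subset\{\gamma\le1\}.\tag{3}$$

The second inclusion is clear. For the first, let $T_x=B'A'$ be a factorization through $L_\infty(\nu)$ by contractions. The function $h=(A'e_i)_{i\le n}$ takes values in the unit ball of $\ell_2^n$ almost everywhere. By triangulating the convex hull of the $a_k$, write $\theta h=\sum_k\lambda_ka_k$ with measurable $\lambda_k\ge0$ and $\sum_k\lambda_k=1$. Then $Be_k=B'\lambda_k$ defines a contraction with $BA_\theta=\theta T_x$. This proves (3), and letting $\theta\to1$ proves (a).

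**(b)** We have $T_\xi=U^*$. The adjoint of an $L_1$-factorization of $U$ is an $L_\infty$-factorization of $T_\xi$. The adjoint of an $\ell_\infty^N$-factorization of $T_\xi$, restricted to $X$, is an $\ell_1^N$-factorization of $U$. With (a), this gives $\gamma_1(U)=\gamma(\xi)$.

The map $B\mapsto(B\varepsilon)_{\varepsilon\in\{\pm1\}^N}$ embeds the operator space $\mathcal L(\ell_\infty^N,X)$ isometrically in $\ell_\infty^{2^N}(X)$. Its second adjoint is an isometric embedding given by the same formula. Hence $\mathcal L(\ell_\infty^N,X)^{**}=\mathcal L(\ell_\infty^N,X^{**})$ isometrically. Goldstine's theorem and the weak\* continuity of $U^{**}$ now give $\pi_1(U)=\pi_1(U^{**})=\sigma(\xi)$.

**(c)** Suppose $T_x=BA$, where $A:\ell_2^n\to\ell_\infty^N$ has rows $a_k$. Then $\|A\|=\max_k\|a_k\|$ and
$$\langle x,\xi\rangle=\sum_k\langle a_k,UBe_k\rangle .$$
Take the supremum over all $N$ and all contractions $A$ and $B$. By (a) and (b),
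$$\sup_{\gamma(x)\le1}\langle x,\xi\rangle=\pi_1(U)=\sigma(\xi).$$
The same computation with $T_x^*$ in place of $U$ gives $\sup_{\gamma(\xi)\le1}\langle x,\xi\rangle=\sigma(x)$.

The first formula in (c) now follows from Hahn–Banach, since $\gamma$ is an equivalent norm on $X^n$. The second follows in the same way once the $\gamma$-ball of $(X^*)^n$ is known to be weak\* closed. By (3) applied in $X^*$, that ball equals $\bigcap_{\theta<1}\theta^{-2}S_\theta$, and each $S_\theta$ is weak\* compact by Alaoglu's theorem. ∎
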